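\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calU}{\mathcal U}

\title{The Isometric Mazur Rotations Problem\\ for Quartic and Sextic Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isometric part of Mazur's rotations problem asks whether an equivalent norm on a Hilbert space must be Euclidean if its isometry group is transitive on the unit sphere. We show that the answer is positive whenever the fourth or the sixth power of the norm, or of its dual norm, is a polynomial. Convex transitivity suffices, and no separability is needed. It follows that a convex-transitive Banach space with a quartic or sextic norm either is isometric to a Hilbert space or contains an isomorphic copy of $\ell_4$ or $\ell_6$. The problem for general norms is not settled here.

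\medskip
\noindent Keywords: Mazur rotations problem, transitive norm, polynomial norm, Banach--Mazur distance

\noindent MSC2020: 46B04, 46B03, 46C15, 46G25
\end{abstract}

\section{Introduction}

The linear isometries of a Hilbert space act transitively on its unit sphere. Mazur's rotations problem, recorded in Banach's book (cf.\ \cite[remark on Ch.~XI, \S 5]{Ban32}), asks whether any other separable Banach space has this property. It is customary to split it into two questions (cf.\ \cite[Problems~1.1 and 1.2]{CFR22}). The \emph{isomorphic part} asks whether such a space is isomorphic to a Hilbert space. The \emph{isometric part} asks whether an equivalent transitive norm on a Hilbert space, separable or not, comes from an inner product.

In finite dimensions, the isometry group is compact, and averaging gives an invariant inner product. In infinite dimensions this argument is not available, since a bounded group of operators on a Hilbert space need not preserve an equivalent inner product. The relation between such groups and transitivity was studied by V.~Ferenczi and C.~Rosendal in \cite{FR17}.

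Positive answers are known under additional hypotheses on projections or isometries. B.~Randrianantoanina proved that an almost transitive real space with a $1$-complemented hyperplane is a Hilbert space (cf.\ \cite{Ran02}). The same conclusion holds if any unit vector $x$ can be moved to any other unit vector $y$ by an isometry $T$ with $\|T-I\|\le\|x-y\|$. This result is in F.~Cabello S\'anchez's paper \cite{Cab21}, with a proof due to S.~Ivanov. Without such hypotheses, a separable transitive space is known to be smooth and strictly convex (cf.\ \cite[Th.~28]{FR11}).

The earlier work closest to ours is \cite{Cab21}. It studies transitivity properties of renormings of Hilbert space by means of tangent ellipsoids, and shows that a transitive renorming of the separable Hilbert space is twice G\^ateaux differentiable off the origin. It is therefore natural to ask what happens for norms that are as regular as possible, namely for those that have a polynomial power (cf.\ \cite{Rez79}).

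In this paper we settle the isometric part for polynomial norms of degree $4$ and $6$. There are many such renormings. If $|\cdot|$ is a Hilbert norm and $R$ is any continuous homogeneous polynomial of degree $p\in\{4,6\}$, then $(|x|^p+\varepsilon R(x))^{1/p}$ is an equivalent norm for all small $\varepsilon$. Further examples are the Hilbertian subspaces of commutative and noncommutative $L_4$- and $L_6$-spaces. We do not solve the problem for arbitrary norms, and our last step does not extend to degree $8$ (cf.\ Remark~\ref{rem:limit}).

The proof uses the group only once: it moves the contact points of an optimal pair of ellipsoids to every point of the sphere. This bounds the Hessian of $\frac12\|\cdot\|^2$ between $C^{-1}\|\cdot\|^2$ and $C\|\cdot\|^2$, where $C$ is the squared Banach--Mazur distance to Hilbert space. We then take a measure that certifies the optimality of $C$ and integrate the Hessian against it in both variables. This yields two unit vectors such that the upper bound is attained at each of them in the direction of the other. In degree $4$ or $6$, the plane that they span violates the lower bound on a diagonal unless $C=1$.

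\tableofcontents

\section{Transitive Polynomial Norms on Hilbert Spaces}

\subsection{Setting and Main Results}

All Banach spaces are real and nonzero. The results apply to complex spaces by passing to the underlying real space. Isometries are linear and surjective, and $S_X$ denotes the unit sphere of $X$.

A space $X$ is \emph{transitive} if its isometry group has only one orbit in $S_X$, and \emph{almost transitive} if every orbit in $S_X$ is dense in $S_X$. It is \emph{convex-transitive} if the closed convex hull of every orbit in $S_X$ is the closed unit ball. Each of these conditions implies the next one. We call $X$ \emph{Hilbertian} if it is isomorphic to a Hilbert space, and \emph{Euclidean} if its norm comes from an inner product.

Let $p$ be a positive even integer. The norm of $X$ is \emph{polynomial of degree $p$} if there is a symmetric $p$-linear form $A$ on $X$ with
$$\|x\|^p\ =\ A(x,\dots,x)\quad\mbox{for all }x\in X.$$

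Our main result is:

\begin{theorem}\label{th:main}
Let $X$ be a convex-transitive Hilbertian Banach space. If the norm of $X$ or the norm of $X^*$ is polynomial of degree $4$ or $6$, then $X$ is Euclidean.
\end{theorem}

In particular, we obtain:

\begin{corollary}
Every equivalent transitive norm on a Hilbert space whose fourth or sixth power is a polynomial comes from an inner product.
\end{corollary}

Section~\ref{sec:consequences} treats spaces that are not assumed to be Hilbertian and gives a stability statement.

\subsection{Basic Concepts}\label{sec:basic}

For a quadratic form $q$, we write $q(\cdot,\cdot)$ for the associated symmetric bilinear form. Given a Hilbertian space $X$, we put
$$C(X)\ :=\ \inf\{c\ge 1\colon q\le\|\cdot\|^2\le c\,q\mbox{ for some quadratic form $q$ on $X$}\}.$$
This is the square of the Banach--Mazur distance from $X$ to Hilbert space. Passing to dual norms shows that $C(X^*)=C(X)$.

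\begin{lemma}\label{lem:local}
We have $C(X)=\sup_E C(E)$, where $E$ runs through the nonzero finite-dimensional subspaces of $X$. The set
$$\calQ\ :=\ \{q\mbox{ quadratic form on }X\colon q\le\|\cdot\|^2\le C(X)\,q\}$$
is nonempty and compact for pointwise convergence. Every $q\in\calQ$ satisfies
$$\sup_{S_X}q=1\quad\mbox{and}\quad\inf_{S_X}q=C(X)^{-1}.$$
\end{lemma}

\begin{proof}
Put $c:=\sup_EC(E)\le C(X)$. By finite-dimensional compactness, each $E$ carries a quadratic form $q_E$ with $q_E\le\|\cdot\|^2\le c\,q_E$. Choose an ultrafilter refining the order filter on the set of these subspaces. The pointwise limit $q$ of the $q_E$ along it is a quadratic form on $X$ with $q\le\|\cdot\|^2\le c\,q$. Hence $c=C(X)$ and $\calQ\neq\emptyset$. Compactness follows from Tychonoff's theorem.

The values of any $q\in\calQ$ on $S_X$ lie in $[C(X)^{-1},1]$. By the definition of $C(X)$, the ratio of their supremum to their infimum is at least $C(X)$. This proves the last assertion.
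\end{proof}

The next lemma is a form of the classical duality for ellipsoids realizing the Banach--Mazur distance (cf.\ \cite{Ade38}, \cite{Lew79}). We include the proof.

\begin{lemma}\label{lem:measure}
For each finite-dimensional normed space $E$, there is a Borel probability measure $\mu$ on $S_E$ such that
$$\int r\,d\mu\ \ge\ C(E)$$
for every quadratic form $r$ on $E$ with $r\ge\|\cdot\|^2$.
\end{lemma}

\begin{proof}
Each such $r$ satisfies $\max_{S_E}r\ge C(E)$. In the space of continuous functions on $S_E$, the restrictions of these forms therefore make up a convex set that is disjoint from the open convex set $U:=\{f\colon \max f<C(E)\}$. By the Hahn--Banach theorem, there is a nonzero signed measure $\mu$ with $\int r\,d\mu\ge\int f\,d\mu$ for all such $r$ and all $f\in U$.

Since $U$ is stable under subtracting nonnegative functions, $\mu$ is positive. We normalize it and let $f$ run through the constants smaller than $C(E)$.
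\end{proof}

Now assume that the norm of $X$ is polynomial of degree $p$. By the polarization formula, the form $A$ has norm at most $p^p/p!$. For $x\in S_X$, we define a linear form and a quadratic form by
\begin{equation}\label{eq:defg}
\begin{split}
\varphi_x(h)&:=A(x,\dots,x,h),\\
g_x(h)&:=(p-1)A(x,\dots,x,h,h)-(p-2)\varphi_x(h)^2.
\end{split}
\end{equation}
Both depend continuously on $(x,h)$, and we have
\begin{equation}\label{eq:euler}
g_x(x,h)=\varphi_x(h).
\end{equation}

\begin{lemma}\label{lem:taylor}
There is a constant $M$, depending only on $p$, such that
$$\big|\,\|x+th\|^2-1-2t\varphi_x(h)-t^2g_x(h)\,\big|\ \le\ M|t|^3$$
for all $x,h\in S_X$ and $|t|\le\frac12$.
\end{lemma}

\begin{proof}
The function
$$F(t):=\|x+th\|^p=1+p\,\varphi_x(h)\,t+\binom p2A(x,\dots,x,h,h)\,t^2+\dots+t^p$$
is a polynomial whose coefficients are bounded in terms of $p$, and $F\ge2^{-p}$ on $[-\frac12,\frac12]$. Thus the third derivative of $F^{2/p}$ is bounded on this interval in terms of $p$. The second-order Taylor polynomial of $F^{2/p}$ at $0$ is $1+2t\varphi_x(h)+t^2g_x(h)$.
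\end{proof}

\begin{remark}\label{rem:ultra}
Let $(X_n)$ be a sequence of spaces with polynomial norms of degree $p$, given by forms $A_n$. Let $Y$ be their ultraproduct along a free ultrafilter $\calU$ on $\NN$. As the $A_n$ are uniformly bounded, their limit along $\calU$ is a well-defined $p$-linear form on $Y$. Hence the norm of $Y$ is polynomial of degree $p$.

Every $x\in S_Y$ is represented by a sequence $(x_n)$ of unit vectors. If $(h_n)$ represents $h\in Y$, then \eqref{eq:defg} gives
$$\varphi_x(h)=\lim_{\calU}\varphi_{x_n}(h_n)\quad\mbox{and}\quad g_x(h)=\lim_{\calU}g_{x_n}(h_n).$$
\end{remark}

The following result serves only to pass from convex transitivity to almost transitivity.

\begin{theorem}[cf.\ \cite{BR99}, \cite{BR01}]\label{th:BR}
Every reflexive convex-transitive Banach space is almost transitive.
\end{theorem}

\subsection{Contact with Optimal Ellipsoids}

In this subsection, $X$ is Hilbertian and $C:=C(X)$.

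\begin{definition}\label{def:contact}
We say that $X$ has \emph{full contact} if for each $x\in S_X$ there are quadratic forms $q_x$ and $r_x$ on $X$ with
$$C^{-1}\|\cdot\|^2\ \le\ q_x\ \le\ \|\cdot\|^2\ \le\ r_x\ \le\ C\|\cdot\|^2
\quad\mbox{and}\quad q_x(x)=r_x(x)=1.$$
\end{definition}

Tangent ellipsoids at every point of the sphere appear in \cite{Cab21}. For our argument, it is essential that $C$ is the optimal constant.

\begin{lemma}\label{lem:contact}
\begin{enumerate}
\item[\rm (1)] If $X$ is almost transitive, then it has full contact.
\item[\rm (2)] If $X$ has full contact, then so does $X^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $q\in\calQ$ and $x\in S_X$. By Lemma~\ref{lem:local}, there are $y_n\in S_X$ with $q(y_n)\to1$. Choose isometries $T_n$ with $\|T_nx-y_n\|\to0$. The forms $q\circ T_n$ lie in $\calQ$, and $q(T_nx)\to1$ because $q^{1/2}$ is $1$-Lipschitz. Any cluster point of $(q\circ T_n)$ can be taken as $q_x$.

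Starting instead from a sequence with $q(y_n)\to C^{-1}$, we obtain $q'\in\calQ$ with $q'(x)=C^{-1}$. We put $r_x:=Cq'$.

(2) Let $\psi\in S_{X^*}$. By reflexivity, there is an $x\in S_X$ with $\psi(x)=1$. For any functional $\chi$ with $\|\chi\|=\chi(x)=1$, the form $r_x-\chi^2$ is nonnegative and vanishes at $x$, so that $\chi=r_x(x,\cdot)$. This applies to $\psi$ and, by the Cauchy--Schwarz inequality, to $q_x(x,\cdot)$. Hence
$$\psi\ =\ q_x(x,\cdot)\ =\ r_x(x,\cdot).$$

Let $q_x^*$ and $r_x^*$ be the squares of the norms dual to $q_x^{1/2}$ and $r_x^{1/2}$. They are quadratic forms on $X^*$ with $q_x^*(\psi)=r_x^*(\psi)=1$ and
$$C^{-1}\|\cdot\|^2\ \le\ r_x^*\ \le\ \|\cdot\|^2\ \le\ q_x^*\ \le\ C\|\cdot\|^2.$$
Since $C(X^*)=C$, the assertion follows.
\end{proof}

\begin{lemma}\label{lem:bounds}
If $X$ has full contact and a polynomial norm, then
\begin{equation}\label{eq:bounds}
1+2\varphi_x(h)+C^{-1}\|h\|^2\ \le\ \|x+h\|^2\ \le\ 1+2\varphi_x(h)+C\|h\|^2
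\end{equation}
for all $x\in S_X$ and $h\in X$. In particular, $g_x\le C\|\cdot\|^2$.
\end{lemma}

\begin{proof}
We have $q_x(x+th)\le\|x+th\|^2\le r_x(x+th)$ for all real $t$, with equality at $t=0$. Comparing derivatives at $0$ gives $q_x(x,h)=\varphi_x(h)=r_x(x,h)$. Now we put $t=1$ and use $q_x(h)\ge C^{-1}\|h\|^2$ and $r_x(h)\le C\|h\|^2$. The bound for $g_x$ follows from \eqref{eq:bounds} and Lemma~\ref{lem:taylor}.
\end{proof}

The main step is to show that this bound is almost attained at a pair of unit vectors, simultaneously in both orders.

\begin{proposition}\label{prop:pair}
If $X$ has full contact and a polynomial norm, then
$$\sup_{x,y\in S_X}\min\{g_x(y),\,g_y(x)\}\ =\ C.$$
\end{proposition}

\begin{proof}
Let $M$ be as in Lemma~\ref{lem:taylor} and fix $t\in(0,\frac12]$ with $(M+2)t<1$. By Lemma~\ref{lem:local}, there is a finite-dimensional subspace $E$ with $C(E)\ge(1-t^3)C$. Let $\mu$ be a measure on $S_E$ as in Lemma~\ref{lem:measure}. We consider the quadratic form
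$$\overline g(h)\ :=\ \int g_x(h)\,d\mu(x),\qquad h\in E.$$

We first bound $\overline g$ from below. Given $h\in S_E$, let $q_h$ be as in Definition~\ref{def:contact}. Since $Cq_h\ge\|\cdot\|^2$, Lemma~\ref{lem:measure} gives
\begin{equation}\label{eq:almostcontact}
\int q_h(x)\,d\mu(x)\ \ge\ \frac{C(E)}{C}\ \ge\ 1-t^3.
\end{equation}
By Lemma~\ref{lem:taylor} and $q_h(h)=1$, each $x\in S_E$ satisfies
\begin{eqnarray*}
1+t^2g_x(h)+Mt^3
&\ge& \tfrac12\big(\|x+th\|^2+\|x-th\|^2\big)\\
&\ge& \tfrac12\big(q_h(x+th)+q_h(x-th)\big)\ =\ q_h(x)+t^2.
\end{eqnarray*}
Integrating over $x$ and using \eqref{eq:almostcontact}, we obtain $\overline g(h)\ge1-(M+1)t$. The measure $\mu$ does not depend on $h$, so that
$$\overline g\ \ge\ \big(1-(M+1)t\big)\|\cdot\|^2\quad\mbox{on }E.$$

As $\overline g$ is a quadratic form, we can apply Lemma~\ref{lem:measure} a second time. This yields
$$\iint g_x(y)\,d\mu(x)\,d\mu(y)\ =\ \int\overline g\,d\mu\ \ge\ \big(1-(M+1)t\big)C(E)\ \ge\ \big(1-(M+2)t\big)C.$$
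The double integral does not change when $x$ and $y$ are interchanged. Hence there are $x,y\in S_E$ with
$$g_x(y)+g_y(x)\ \ge\ 2\big(1-(M+2)t\big)C.$$
Both summands are at most $C$ by Lemma~\ref{lem:bounds}, so both are at least $\big(1-2(M+2)t\big)C$. The assertion follows as $t\to0$.
\end{proof}

\subsection{Proof of the Main Theorem}

The degree of the norm enters only through the following computation in a plane.

\begin{lemma}\label{lem:plane}
Let $Y$ be a Banach space whose norm is polynomial of degree $p\in\{4,6\}$ and satisfies \eqref{eq:bounds} for some constant $C\ge1$. If there are $x,y\in S_Y$ with $g_x(y)=g_y(x)=C$, then $C=1$.
\end{lemma}

\begin{proof}
Assume that $C>1$. By \eqref{eq:bounds} and Lemma~\ref{lem:taylor}, the function
$$t\ \mapsto\ C\|y+tx\|^2-g_x(y+tx)$$
is nonnegative. It vanishes at $0$, and hence so does its derivative. In view of \eqref{eq:euler}, this means $C\varphi_y(x)=\varphi_x(y)$. By symmetry, we also have $C\varphi_x(y)=\varphi_y(x)$. Since $C>1$, it follows that
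$$\varphi_x(y)\ =\ \varphi_y(x)\ =\ 0.$$

We thus have $\|x+ty\|^2=1+Ct^2+\kappa t^3+O(t^4)$ for some real $\kappa$. By \eqref{eq:bounds}, the left-hand side is at most $1+Ct^2$ for $t$ of either sign, so that $\kappa=0$. The same applies with $x$ and $y$ interchanged. Therefore
\begin{equation}\label{eq:jets}
\|x+ty\|^p=1+\tfrac p2Ct^2+O(t^4)\quad\mbox{and}\quad\|sx+y\|^p=1+\tfrac p2Cs^2+O(s^4).
\end{equation}
For the binary form $P(s,t):=\|sx+ty\|^p$, these expansions give
$$P(s,t)\ =\ \begin{cases}
s^4+2Cs^2t^2+t^4 & \mbox{if }p=4,\\[2pt]
s^6+3Cs^4t^2+c\,s^3t^3+3Cs^2t^4+t^6 & \mbox{if }p=6,
\end{cases}$$
with some real $c$. Replacing $y$ by $-y$ if necessary, we may assume that $c\ge0$.

We now test the lower bound in \eqref{eq:bounds} at $u:=x+y$ in the direction $v:=x-y$. The function $\|u+\tau v\|^p=P(1+\tau,1-\tau)$ is even in $\tau$. We write
$$\|u+\tau v\|^p=a+b\tau^2+O(\tau^4)\quad\mbox{and}\quad a':=\|v\|^p=P(1,-1).$$
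Expanding $P$, we find the following values:
$$\begin{array}{c|ccc}
 & a & a' & b\\ \hline
p=4 & 2+2C & 2+2C & 12-4C\\
p=6 & 2+6C+c & 2+6C-c & 30-6C-3c
\end{array}$$
In both cases, $a>0$ and $a\ge a'\ge0$. By \eqref{eq:bounds} and homogeneity,
$$\|u+\tau v\|^2+\|u-\tau v\|^2\ \ge\ 2\|u\|^2+2C^{-1}\tau^2\|v\|^2.$$
Comparing the terms of order $\tau^2$ gives $\frac2p\,b\,a^{2/p-1}\ge C^{-1}(a')^{2/p}$, and thus
$$\tfrac2p\,C\,b\ \ge\ a^{1-2/p}(a')^{2/p}\ \ge\ a'.$$
On the other hand, the table shows that
$$\tfrac2p\,C\,b-a'\ =\ \begin{cases}
-2(C-1)^2 & \mbox{if }p=4,\\[2pt]
-2(C-1)^2-(C-1)c & \mbox{if }p=6.
\end{cases}$$
Both expressions are negative, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:euclidean}
Every Hilbertian space $X$ with full contact and a polynomial norm of degree $4$ or $6$ is Euclidean.
\end{proposition}

\begin{proof}
Put $C:=C(X)$. By Proposition~\ref{prop:pair}, there are $x_n,y_n\in S_X$ with $g_{x_n}(y_n)\to C$ and $g_{y_n}(x_n)\to C$. Let $Y$ be the ultrapower of $X$ along a free ultrafilter on $\NN$, and let $x,y\in S_Y$ be the classes of these sequences.

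By Remark~\ref{rem:ultra} and Lemma~\ref{lem:bounds}, the norm of $Y$ is polynomial of the same degree and satisfies \eqref{eq:bounds}, and we have $g_x(y)=g_y(x)=C$. Lemma~\ref{lem:plane} gives $C=1$. Since $\calQ$ is not empty, $\|\cdot\|^2$ is then a quadratic form on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The space $X$ is reflexive, hence almost transitive by Theorem~\ref{th:BR}. By Lemma~\ref{lem:contact}, both $X$ and $X^*$ have full contact. One of them is therefore Euclidean by Proposition~\ref{prop:euclidean}, and then so is the other.
\end{proof}

\begin{remark}\label{rem:limit}
Proposition~\ref{prop:pair} and the expansions \eqref{eq:jets} hold in every even degree. For $p\ge8$, however, \eqref{eq:jets} does not determine the coefficient of $s^{p-4}t^4$, and a change of sign does not control it. The argument gives no conclusion in these degrees.
\end{remark}

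\section{Banach Spaces with Quartic and Sextic Norms}\label{sec:consequences}

We now combine Theorem~\ref{th:main} with the structure theory of very smooth Banach spaces in order to drop the assumption that $X$ is Hilbertian. We then show that the theorem is stable when the isometries are replaced by almost isometries.

\subsection{A Dichotomy}

We use three known results.

\begin{theorem}\label{th:cited}
\begin{enumerate}
\item[\rm (1)] {\rm (cf.\ \cite{Pel57}, \cite{BF66})} Every continuous polynomial on $c_0$ is weakly sequentially continuous. So is every continuous polynomial of degree less than $q$ on $\ell_q$, where $1<q<\infty$.
\item[\rm (2)] {\rm (cf.\ \cite{Dev89}, \cite[Ch.~V, \S 4]{DGZ93})} Let $X$ be an infinite-dimensional Banach space whose norm is $C^\infty$-smooth off the origin and which contains no isomorphic copy of $c_0$. Then $X$ has type $2$, and there is an even integer $q$ such that $X$ has cotype $q$ and contains an isomorphic copy of $\ell_q$.
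\item[\rm (3)] {\rm (cf.\ \cite{Kwa72})} A Banach space of type $2$ and cotype $2$ is Hilbertian.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:dichotomy}
Let $X$ be a convex-transitive Banach space that is not Euclidean.
\begin{enumerate}
\item[\rm (1)] If its norm is polynomial of degree $4$, then $X$ contains an isomorphic copy of $\ell_4$.
\item[\rm (2)] If its norm is polynomial of degree $6$, then $X$ contains an isomorphic copy of $\ell_4$ or $\ell_6$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p\in\{4,6\}$ be the degree. By Theorem~\ref{th:main}, $X$ is not Hilbertian, and in particular it is infinite-dimensional. Its norm is $C^\infty$-smooth off the origin.

The polynomial $\|\cdot\|^p$ does not tend to $0$ on any sequence that is bounded away from $0$. The unit vector bases of $c_0$ and of $\ell_q$ with $q>p$ are weakly null. By Theorem~\ref{th:cited}(1), none of these spaces therefore embeds into $X$.

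Hence Theorem~\ref{th:cited}(2) applies and gives an even integer $q\le p$ such that $X$ has type $2$ and cotype $q$ and contains $\ell_q$. The case $q=2$ is excluded by Theorem~\ref{th:cited}(3).
\end{proof}

\begin{remark}
The spaces $L_4[0,1]$ and $L_6[0,1]$ are almost transitive, and their ultrapowers along free ultrafilters on $\NN$ are transitive (cf.\ \cite[\S 1]{CFR22}). Non-Euclidean spaces as in Theorem~\ref{th:dichotomy} thus exist in both degrees.
\end{remark}

\subsection{Stability}

\begin{theorem}
For all $D\ge1$ and $\varepsilon>0$, there is a $\delta>0$ with the following property. Let $X$ be a Hilbertian space with $C(X)\le D$ whose norm is polynomial of degree $4$ or $6$. Assume that for all $x,y\in S_X$ there is an invertible operator $T$ on $X$ with
$$Tx=y\quad\mbox{and}\quad\max\{\|T\|,\|T^{-1}\|\}\le1+\delta.$$
Then $C(X)\le1+\varepsilon$.
\end{theorem}

\begin{proof}
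Otherwise there are spaces $X_n$ that satisfy the hypotheses with $\delta_n\to0$ and have $C(X_n)>1+\varepsilon$. Passing to a subsequence, we may assume that their norms have the same degree. Let $Y$ be their ultraproduct along a free ultrafilter $\calU$ on $\NN$. Its norm is polynomial of that degree by Remark~\ref{rem:ultra}.

Each $X_n$ carries a quadratic form $q_n$ with $q_n\le\|\cdot\|^2\le Dq_n$. The limit of these forms shows that $Y$ is Hilbertian. Given unit vectors of $Y$, represented by $x_n,y_n\in S_{X_n}$, the operators $T_n$ provided by the hypothesis induce an isometry of $Y$ that maps one to the other. Thus $Y$ is transitive, and it is Euclidean by Theorem~\ref{th:main}. In particular, $g_x(h)=1$ for all $x,h\in S_Y$.

Fix $x_n\in S_{X_n}$. Let $\alpha_n$ and $\beta_n$ be the infimum and the supremum of the quadratic form $g_{x_n}$ on $S_{X_n}$. By Remark~\ref{rem:ultra}, we have $\lim_{\calU}g_{x_n}(h_n)=1$ for every choice of $h_n\in S_{X_n}$. It follows that $\lim_{\calU}\alpha_n=\lim_{\calU}\beta_n=1$. Since $C(X_n)\le\beta_n/\alpha_n$ whenever $\alpha_n>0$, this contradicts $C(X_n)>1+\varepsilon$.
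\end{proof}

\end{document}
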